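\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{assump}[teo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exmp}[teo]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[Survival of truncated branching random walks]
{Survival and extinction of truncated branching random walks: the sharp order of the truncation level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a discrete-time branching random walk in which at most $m$ particles per site are kept. Under a summability condition on the first-moment matrix, and with no homogeneity, we give first-moment conditions for global and local survival which, if they hold with a margin $\eps$, only require $m$ of order $\log(1/\eps)$. For unimodular quasi-transitive processes with finite range and exponential moments, we find the exact order of the smallest $m$ allowing global survival at distance $\eps$ from criticality. It is $\eps^{-1/2}$, $\log^2(1/\eps)$ or $\log(1/\eps)$, according as the graph has linear, quadratic or faster growth. In the reversible case the same holds for local survival. Without unimodularity, order $\eps^{-1/2}$ is still enough for global survival, and it may be needed even on a tree.
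\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The survival of a branching random walk (BRW) on a countable set $X$ is largely decided by its first-moment matrix $M=(m_{xy})$. Zucca \cite[Theorem 4.1]{Z} proved that local survival is equivalent to $M_s:=\limsup_n(m^{(n)}_{xx})^{1/n}>1$, and that global survival requires a nontrivial $v\in[0,1]^X$ with $Mv\ge v$. For quasi-transitive BRWs, global survival is equivalent to $M_w:=\lim_n(\sum_ym^{(n)}_{xy})^{1/n}>1$ \cite[Theorem 4.3]{Z}. These criteria rest on the independence of the particles. Independence is lost in the \emph{truncated} process BRW$_m$, where at most $m$ particles per site are kept.

Truncated BRWs were studied in continuous time by Bertacchi and Zucca \cite{BZ}. In discrete time, \cite[Theorem 6.5]{Z} shows that local survival of a quasi-transitive BRW persists when $m$ is large enough, and \cite[Theorem 6.7]{Z} does the same for global survival when the BRW projects onto a translation invariant nearest-neighbor BRW on $\Z$. M\"uller \cite{Mu} obtained global survival for large $m$ for symmetric walks on all infinite finitely generated groups. These results do not say how large $m$ has to be. To our knowledge this was unknown even for the simple random walk on $\Z^d$.

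This paper has two purposes. The first is to give first-moment criteria which apply to the truncated process itself, with an explicit $m$ and no symmetry. The second is to find the order of the smallest level $m_c(\eps)$ allowing global survival of a quasi-transitive BRW with $M_w=1+\eps$. In the unimodular case, if balls grow like $n^d$ (with $d=\infty$ allowed), we show that $m_c(\eps)\asymp\phi(1/\eps)$ as $\eps\to0$, where
\begin{equation}\label{eq:phi}
\phi(T):=\begin{cases}\sqrt T&d=1,\\ (\log T)^2&d=2,\\ \log T&d\ge3.\end{cases}
\end{equation}
The same holds for local survival when $M$ is reversible and $M_s=1+\eps$.

The function $\phi$ is known from another problem. It is the order of the bounds on the largest occupation number of a critical BRW on $\Z^d$ conditioned to survive up to time $T$; see Lalley and Zheng \cite{LZ} and the references there. A trichotomy with different rates was found for the long-range contact process by Bramson, Durrett and Swindle \cite{BDS}. Our main tool is a system of weights carried by the truncated process, whose mean evolves linearly in spite of the truncation. It is inspired by the second moment method for oriented percolation \cite{CD} and by Griffeath's binary contact path process \cite{Gr}.

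The paper is organized as follows. Section~\ref{sec:dynamics} introduces the processes and their critical parameters. In Section~\ref{sec:weights} we construct the weights and estimate their moments. Section~\ref{sec:survival} contains the general criteria (Theorem~\ref{th:general}). Section~\ref{sec:qt} is devoted to quasi-transitive BRWs. The main result (Theorem~\ref{th:main}) is proved there by combining Theorem~\ref{th:general}, an extinction criterion and a comparison with oriented percolation, and examples show the role of its hypotheses. Section~\ref{sec:open} lists what remains open.

\section{The dynamics}\label{sec:dynamics}

\subsection{Branching random walks and their truncations}

Let $S_X$ be the set of finitely supported functions $f:X\to\N$. We write $|f|=\sum_yf(y)$, $\langle f,u\rangle=\sum_yf(y)u(y)$ and $\|u\|=\sup_y|u(y)|$. A BRW $(X,\mu)$ is given by probability measures $\{\mu_x\}_{x\in X}$ on $S_X$. Take independent variables $f_{i,n,x}$ with law $\mu_x$. For $m\in\{1,2,\dots,\infty\}$ and $\eta_0^m\in S_X$ bounded by $m$, the BRW$_m$ is defined by
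\[
\eta^m_{n+1}(y)=m\wedge\sum_{x\in X}\sum_{i=1}^{\eta^m_n(x)}f_{i,n,x}(y).
\]
The BRW is $\eta_n:=\eta_n^\infty$, and $\cF_n$ denotes the history up to time $n$. We write $\pr^x$ when the process starts from one particle at $x$. It \emph{survives globally} from $x$ if $\pr^x(\eta^m_n\ne0\ \forall n)>0$, and \emph{locally} if $\pr^x(\eta^m_n(x)>0\text{ infinitely often})>0$.

The first-moment matrix has entries $m_{xy}=\sum_f\mu_x(f)f(y)$ and is assumed to have finite row sums. The entries of $M^n$ are $m^{(n)}_{xy}$. We call $M$ \emph{reversible} if $\nu(x)m_{xy}=\nu(y)m_{yx}$ for some $\nu$ bounded away from $0$ and $\infty$.

The process is monotone in $m$ and in the initial configuration. It is also \emph{subadditive}: since $m\wedge(a+a')\le m\wedge a+m\wedge a'$, it is stochastically dominated by the sum of independent copies, one for each initial particle. Hence, if $M$ is irreducible, neither kind of survival depends on the nonzero finite initial configuration or on the site which is observed.

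For an integer $q\ge1$ and $b\ge1$ we consider the moment condition
\begin{equation}\label{eq:mom}
\sum_f\mu_x(f)\,f(y)\,|f|^k\le k!\,b^k\,m_{xy},\qquad x,y\in X,\ 1\le k\le q.
\end{equation}
For instance, it holds for all $q$ if no particle can have more than $b$ children. Summing over $y$ with $k=1$, we see that it bounds the row sums of $M$ by $b$.

\subsection{Critical parameters}

For $p\in[0,1]$, let $\mu^p$ be obtained from $\mu$ by retaining each child independently with probability $p$. Its first-moment matrix is $pM$, and it inherits \eqref{eq:mom}. For irreducible $M$, let $p_w(m)$ (resp.~$p_s(m)$) be the infimum of the $p$ such that the BRW$_m$ with laws $\mu^p$ survives globally (resp.~locally), with $\inf\emptyset=1$. Put $p_w=p_w(\infty)$ and $p_s=p_s(\infty)$.

Throughout, $c$ and $C$ are positive constants which depend on $(X,\mu)$, not on $m$ or $\eps$, and which may change from line to line.

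\section{A weighted process}\label{sec:weights}

Fix a matrix $A=(a_{xy})$ with $0\le a_{xy}\le m_{xy}$, and let $\alpha_{xy}=a_{xy}/m_{xy}$, with $0/0=0$. Each initial particle has weight $1$. A child at $y$ receives $\alpha_{xy}$ times the weight of its parent at $x$. The total weight arriving at a site is then shared equally among the particles kept there. Formally, $Z_0=\eta^m_0$ and
\[
W_n(x)=\frac{Z_n(x)}{\eta^m_n(x)},\qquad
Z_{n+1}(y)=\sum_xW_n(x)\,\alpha_{xy}\sum_{i=1}^{\eta^m_n(x)}f_{i,n,x}(y).
\]
Thus $Z_n$ vanishes on empty sites. The truncation destroys no weight, so
\[
\E[Z_{n+1}\mid\cF_n]=Z_nA.
\]
The size of the individual weights is measured by $H_n(x):=Z_n(x)W_n(x)^q$.

\begin{lem}\label{lem:moment}
Assume \eqref{eq:mom}. Let $\omega_s\ge0$ be such that $\E H_s(x)\le\omega_s^q\,\E Z_s(x)$ for all $x$ and all $s<n$. Then, for every bounded $u\ge0$, the variable $Y=\langle Z_n,u\rangle$ satisfies
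\[
\E Y^{q+1}\le\E Y\Big(\E Y+qb\sum_{s<n}\omega_s\|A^{n-1-s}u\|\Big)^q .
\]
\end{lem}

\begin{proof}
The process $Y_s=\langle Z_s,A^{n-s}u\rangle$ is a martingale with $Y_n=Y$, and we may assume $Y_0>0$. Fix $s<n$, put $u'=A^{n-1-s}u$, and condition on $\cF_s$. Then $Y_{s+1}=\sum_j\xi_j$ is a sum of independent terms, one for each particle. If particle $j$ has position $x_j$, weight $w_j$ and offspring $f_j$, then
\[
\xi_j=w_j\sum_y\alpha_{x_jy}f_j(y)u'(y)\le w_j\|u'\|\,|f_j|.
\]
Its mean is $c_j=w_jAu'(x_j)$, and $\sum_jc_j=Y_s$. By \eqref{eq:mom}, the $(k+1)$-th moment of $\xi_j$ is at most $k!\,(b\|u'\|w_j)^kc_j$ for $0\le k\le q$. Define $L\ge0$ by
\[
Y_sL^q=(b\|u'\|)^q\sum_jc_jw_j^q=(b\|u'\|)^q\langle H_s,Au'\rangle,
\]
with $L=0$ if $Y_s=0$. By Jensen's inequality, $\sum_j\E[\xi_j^{k+1}\mid\cF_s]\le k!\,Y_sL^k$.

Expand $Y_{s+1}^{q+1}$ and group the tuples of indices by the partition $\mathcal P$ of $\{0,\dots,q\}$ which they induce. This gives
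\[
\E[Y_{s+1}^{q+1}\mid\cF_s]\le\sum_{\mathcal P}\prod_{B\in\mathcal P}(|B|-1)!\,Y_sL^{|B|-1}=\prod_{k=0}^q(Y_s+kL)\le Y_s(Y_s+qL)^q .
\]
The equality is the enumeration of permutations by their number of cycles. By hypothesis, $\E[Y_sL^q]\le(b\|u'\|\omega_s)^qY_0$. Minkowski's inequality in $L^q$ of the probability measure $Y_0^{-1}Y_s\,d\pr$ now yields
\[
(\E Y_{s+1}^{q+1}/Y_0)^{1/q}\le(\E Y_s^{q+1}/Y_0)^{1/q}+qb\,\omega_s\|u'\|.
\]
Summing over $s$ proves the claim.
\end{proof}

If $m=\infty$ and $A=M$, all weights equal $1$. We obtain
\begin{equation}\label{eq:free}
\E\langle\eta_n,u\rangle^{q+1}\le\langle\eta_0,M^nu\rangle\Big(\langle\eta_0,M^nu\rangle+qb\sum_{s<n}\|M^su\|\Big)^q,
\end{equation}
which is a general form of the exponential moment bounds in \cite[Section 2]{LZ}.

\section{Local and global survival}\label{sec:survival}

The first part of the next theorem is a partial converse of \cite[Theorem 4.1(3)]{Z} which holds for the truncated process. The second part is a counterpart of the sufficiency in \cite[Theorem 4.1(1)]{Z}.

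\begin{teo}\label{th:general}
Let $(X,\mu)$ satisfy \eqref{eq:mom}. Let $\eps\in(0,1]$ and let $A$ be a matrix with $0\le a_{xy}\le m_{xy}/(1+\eps)$. Put $\kappa_n=\sup_{x,y}a^{(n)}_{xy}$, and suppose that
\[
K:=\sum_{n\ge0}\kappa_n<\infty,\qquad m\ge8qbK\,(4/\eps)^{1/q}.
\]
\begin{enumerate}
\item If $Av\ge v$ for some $v\in[0,1]^X$ with $v(x_0)>0$, then the BRW$_m$ survives globally from $x_0$.
\item If $\limsup_n\kappa_n^{1/n}=1$ and $a^{(2n)}_{x_0x_0}\ge c\,\kappa_{2n}$ for some $c>0$ and all $n$, then the BRW$_m$ survives locally from $x_0$.
\end{enumerate}
In particular, if \eqref{eq:mom} holds for every $q$, it is enough that $m\ge8ebK\lceil\log(4/\eps)\rceil$.
\end{teo}

\begin{proof}
In case (1), we first multiply each row of $A$ by a number in $[0,1]$ so that $Av=v$. This does not increase $K$. In both cases start from one particle at $x_0$. Put $\sigma=(1+\eps)^{-1/2}\le1-\eps/4$ and define
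\[
\omega_n=\sigma^n+\frac1{4K}\sum_{j<n}\kappa_j\,\omega_{n-1-j},\qquad n\ge0.
\]
By induction, $\omega_{n+1}\ge\sigma\omega_n$. We claim that, for all $y$ and $n$,
\begin{equation}\label{eq:claim}
\E Z_n(y)^{q+1}\le(8qbK\omega_n)^q\,a^{(n)}_{x_0y},\qquad \E H_n(y)\le\omega_n^q\,a^{(n)}_{x_0y}.
\end{equation}
This is clear for $n=0$. Assume it at all times before $n$. Since $a^{(n)}_{x_0y}\le b\,\kappa_{n-1}\omega_0$, Lemma~\ref{lem:moment} with $u=\mathbf 1_{\{y\}}$ gives the first inequality at time $n$.

Let $w_1,\dots,w_J$ be the weights received by the children born at $y$ at time $n$. If $J\le m$, then $H_n(y)\le\sum_jw_j^{q+1}$ by convexity. If $J>m$, then $H_n(y)=Z_n(y)^{q+1}/m^q$. Since $\alpha_{xy}\le\sigma^2$, we obtain
\[
\E H_n(y)\le\sigma^{2q}\sum_x\E H_{n-1}(x)\,a_{xy}+m^{-q}\,\E Z_n(y)^{q+1}
\le\Big(\sigma^q+\frac\eps4\Big)\omega_n^q\,a^{(n)}_{x_0y}.
\]
This proves \eqref{eq:claim}.

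Next let $\psi_n=e^{\gamma n}\wedge L$, where $1\le e^\gamma\le\sigma^{-1/2}$ and $L\ge1$. This sequence is submultiplicative and $\psi_1\le3/2$. If $\sum_n\psi_n\kappa_n\le2K$, every partial sum $\Omega$ of $\sum_n\psi_n\omega_n$ satisfies $\Omega\le(1-\sqrt\sigma)^{-1}+\frac34\Omega$. Hence
\begin{equation}\label{eq:psi}
\sum_n\psi_n\kappa_n\le2K\quad\Longrightarrow\quad\sum_n\psi_n\omega_n\le\frac4{1-\sqrt\sigma}.
\end{equation}
We shall also use H\"older's inequality in the form
\[
\pr(Y>0)\ge\E Y\,(\E Y/\E Y^{q+1})^{1/q}.
\]

(1) By \eqref{eq:psi} with $\gamma=0$, we have $\sum_s\omega_s<\infty$. Lemma~\ref{lem:moment} with $u=v$ gives, for all $n$,
\[
\pr(\eta^m_n\ne0)\ge\frac{v(x_0)}{1+qb\sum_s\omega_s}>0.
\]

(2) We borrow a device from the theory of convolution tails \cite{Ru,FK}. Suppose that $\kappa_n\le\delta\omega_n$ for all $n\ge n_0$. For small $\gamma>0$ we have $\sum_ne^{\gamma n}\kappa_n=\infty$, so we can choose $L$ with $\sum_n\psi_n\kappa_n=2K$. Then \eqref{eq:psi} gives
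\[
2K\le e^{\gamma n_0}K+\frac{4\delta}{1-\sqrt\sigma}.
\]
Letting $\gamma\to0$, we get $\delta\ge K(1-\sqrt\sigma)/4$. Therefore $\limsup_n\kappa_n/\omega_n>0$. The same holds along even $n$, because $\kappa_{n+1}/\omega_{n+1}\le(b/\sigma)\kappa_n/\omega_n$. By \eqref{eq:claim},
\[
\pr(\eta^m_{2n}(x_0)>0)\ge\frac{c\,\kappa_{2n}}{8qbK\omega_{2n}}.
\]
So these probabilities do not tend to zero, and Fatou's lemma gives local survival.
\end{proof}

Here is a consequence for BRWs with a phase of pure global survival. No homogeneity is required.

\begin{cor}
Let $M$ be irreducible and reversible, and let \eqref{eq:mom} hold for all $q$ with the same $b$. If $p_w<p_s$, then $p_w(m)-p_w\le e^{-cm}$ for all large $m$.
\end{cor}

\begin{proof}
Fix $p_0\in(p_w,p_s)$, so that $p_0M_s<1$. Reversibility and supermultiplicativity give $m^{(n)}_{xy}\le C(m^{(2n)}_{xx})^{1/2}\le CM_s^n$. Thus, for $p\in(p_w,p_0)$, the matrix $A=pM$ has $K\le C$. By \cite[Theorem 4.1(3)]{Z}, $Av\ge v$ for some nontrivial $v\in[0,1]^X$. Apply Theorem~\ref{th:general}(1) to $\mu^{(1+\eps)p}$ with $\eps=e^{-cm}$, and let $p\downarrow p_w$.
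\end{proof}

\section{Approximation of quasi-transitive BRWs}\label{sec:qt}

\subsection{The speed of the approximation}

Let $\Gamma$ be the group of bijections $\gamma$ of $X$ such that $\mu_{\gamma x}(f\circ\gamma^{-1})=\mu_x(f)$ for all $x$ and $f$. Unless otherwise stated, we assume the following in this section.

\begin{assump}\label{assump}
The set $X$ is infinite and $\Gamma$ has finitely many orbits. The matrix $M$ is irreducible, has finitely many nonzero entries in each row, and $M_w>1$. For some $c>0$ and all $x$, $\sum_f\mu_x(f)e^{c|f|}<\infty$.
\end{assump}

Then \eqref{eq:mom} holds for all $q$ with one $b$. By \cite[Theorems 4.1 and 4.3]{Z}, $p_w=1/M_w$, and $p_s=1/M_s$ if $M_s>1$.

Join $x$ and $y$ when $m_{xy}+m_{yx}>0$. Each edge can be replaced, in either direction, by a directed path of bounded length, so this graph has bounded degree. By the theorems of Gromov and Trofimov (see \cite{Tr} and \cite[Section 5]{W}), the volume of a ball of radius $n$ is either of order $n^d$ for an integer $d\ge1$, or it grows faster than every power. In the second case we put $d=\infty$.

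The Perron--Frobenius theorem, applied to $\Gamma$-invariant functions, gives invariant functions $h,g\ge1$ with
\[
Mh=M_wh,\qquad gM=M_w^*g,\qquad\text{where }M_w^*=\lim_n\Big(\sum_xm^{(n)}_{xy}\Big)^{1/n}.
\]

\begin{defn}
The BRW is \emph{balanced} if $M_w^*\le M_w$. It is \emph{periodic} if there are a subgroup $\Gamma_0\le\Gamma$ with finitely many orbits, a surjective homomorphism $\tau:\Gamma_0\to\Z^d$, and a map $\pi:X\to\Z^d$ with finite fibers, such that $\pi(\gamma x)=\pi(x)+\tau(\gamma)$.
\end{defn}

The rank $d$ of a periodic BRW is its growth degree. We have $M_w^*=M_w$ in each of the following cases:
\begin{itemize}
\item $M$ is reversible;
\item $d<\infty$, since the largest row sum and the largest column sum of $M^n$ are then within polynomial factors of its largest entry;
\item $\Gamma$ is unimodular, by the mass-transport principle \cite[Section 8.2]{LP}.
\end{itemize}
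Every translation invariant BRW on a group is balanced as well, since row and column sums coincide.

\begin{teo}\label{th:main}
Under Assumption~\ref{assump} there are $c,C>0$ such that the following holds for all large $m$.
\begin{enumerate}
\item $e^{-Cm}\le p_w(m)-p_w\le Cm^{-2}$.
\item If the BRW is balanced, then
\[
\begin{array}{rcll}
c\,m^{-2}&\le\ p_w(m)-p_w\ \le&C\,m^{-2}&\quad\text{if }d=1,\\[2pt]
e^{-C\sqrt m}&\le\ p_w(m)-p_w\ \le&e^{-c\sqrt m}&\quad\text{if }d=2,\\[2pt]
e^{-Cm}&\le\ p_w(m)-p_w\ \le&e^{-cm}&\quad\text{if }3\le d\le\infty.
\end{array}
\]
\item Let $M_s>1$. If $M$ is reversible, or if the BRW is periodic and $M_s=M_w$, then the bounds in (2) hold for $p_s(m)-p_s$.
\end{enumerate}
\end{teo}

Equivalently, in (2) and (3) the smallest level allowing survival at distance $\eps$ above the critical parameter is of order $\phi(1/\eps)$, with $\phi$ as in \eqref{eq:phi}.

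\subsection{Estimates on the first-moment matrix}

We use the $\Gamma$-invariant stochastic matrices
\[
P(x,y)=\frac{m_{xy}h(y)}{M_wh(x)},\qquad Q(y,x)=\frac{g(x)m_{xy}}{M_w^*g(y)}.
\]

\begin{lem}\label{lem:geom}\
\begin{enumerate}
\item There is $r\ge1$ such that, for each $p>0$, the BRW with laws $\mu^p$ has $c_*:=\inf_x\pr^x(\eta_r(x)\ge2)>0$.
\item If the BRW is balanced, then $m^{(n)}_{xy}\le CM_w^n(n+1)^{-(d\wedge3)/2}$.
\item If $M$ is reversible and $d\ge3$, then $A=M/M_s$ has $K<\infty$ and satisfies the conditions in Theorem~\ref{th:general}(2).
\item If $d\le2$, the BRW is periodic.
\item Let the BRW be periodic and let $\{X_n\}$ be the $P$-chain. There is $\bv\in\mathbb R^d$ such that $\pi(X_n)-\pi(X_0)-n\bv$ has second moment at most $Cn$ and satisfies an invariance principle with nondegenerate covariance, uniformly in $X_0$. The same holds for the $Q$-chain, with a vector $\bv'$. If $M_s=M_w$, then $\bv=0$.
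\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $M_w>1$, a particle at some site $z$ can have two children, say at $z_1$ and $z_2$. Take two closed directed paths at $z$, with first steps to $z_1$ and $z_2$ respectively. Following both paths, in the two possible orders, gives two lineages which return to $z$ at the same time. By irreducibility, each $x$ has a time $r_x$ with $\pr^x(\eta_{r_x}(x)\ge2)>0$. Let $r$ be a common multiple over the finitely many orbits.

(2) If $M_w^*<M_w$, use $m^{(n)}_{xy}\le C(M_w^*)^n$. Otherwise $gh$ is a stationary measure for $P$, bounded away from $0$ and $\infty$. By (1), $P^r(x,x)\ge c$. Put $k=d\wedge3$.

On each cyclic class, $P^r$ is irreducible and its graph is quasi-transitive. Every site within distance $n$ of $x$ is within distance $r$ of a site reached from $x$ in at most $Cn$ steps of $P^r$. So the balls of this graph have at least $cn^k$ sites. In a quasi-transitive graph, such growth implies $|\partial S|\ge c|S|^{1-1/k}$ for finite sets $S$ (\cite{SC}, \cite[Section 5]{W}). The stationary flows out of and into $S$ are equal, so both are at least $c|S|^{1-1/k}$.

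For chains with holding probabilities bounded below, reversible or not, such an inequality implies $P^{rn}(x,y)\le Cn^{-k/2}$ \cite[Theorem 2]{MP}. Finally, $\sup_{x,y}P^n(x,y)$ is nonincreasing in $n$.

(3) We first show that $\sum_na^{(n)}_{xx}<\infty$, by an argument which goes back to Guivarc'h (see \cite[Section 7]{W}). There is $u>0$ with $Au\le u$ \cite[Chapter 6]{Se}. If the series diverges, then $a_{xy}u(y)/u(x)$ defines a recurrent chain. Its positive superharmonic functions are constant, so $Au=u$ and $u\circ\gamma=\chi(\gamma)u$ for a homomorphism $\chi$ on $\Gamma$.

If $\chi\equiv1$, then $M_s=M_w$, and (2) contradicts the divergence. Otherwise $\chi(\gamma)>1$ for some $\gamma$. The chain is reversible with conductances $\nu(x)u(x)a_{xy}u(y)$. These grow geometrically along the concatenation of the images under $\gamma^n$, $n\ge0$, of a path from $x$ to $\gamma x$. So the resistance to infinity is finite, contradicting recurrence.

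Let $\hat A$ be the bounded symmetric operator with entries $(\nu(x)/\nu(y))^{1/2}a_{xy}$. Then $a^{(2n)}_{xx}=\|\hat A^n\mathbf 1_{\{x\}}\|_2^2$. The Cauchy--Schwarz inequality gives $\kappa_{2n}\le C\max_xa^{(2n)}_{xx}$. Every $x$ is at a bounded distance $j$ from the orbit of $x_0$, hence
\[
a^{(2n)}_{xx}\le Ca^{(2n+2j)}_{x_0x_0}\le Ca^{(2n)}_{x_0x_0}.
\]
Together with $\kappa_{2n+1}\le C\kappa_{2n}$ and the definition of $M_s$, this proves (3).

(4) The group $\Gamma$ is closed under pointwise convergence. By the theorem of Trofimov and Losert \cite{Tr,Lo}, it has a compact open normal subgroup whose quotient is finitely generated and virtually nilpotent, of growth degree $d$. For $d\le2$ this quotient contains $\Z^d$ with finite index. Let $\Gamma_0$ be the preimage of $\Z^d$ and $\tau$ the quotient map. Stabilizers are compact, so they lie in $\ker\tau$. Choose representatives $x_i$ of the $\Gamma_0$-orbits and set $\pi(\gamma x_i)=\tau(\gamma)$.

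(5) The $\Gamma_0$-orbit of $X_n$ is a finite irreducible Markov chain, and it determines the law of the next increment of $\pi(X_n)$. Solving the Poisson equation gives $\bv$ and an invariant function $\varphi$ such that $(\pi+\varphi)(X_n)-n\bv$ is a martingale with bounded increments. The second moment bound and the invariance principle follow.

If the covariance vanished in a direction $e$, then $e\cdot(\pi+\varphi)$ would increase by $e\cdot\bv$ along every directed edge. A closed path gives $e\cdot\bv=0$. So $e\cdot\pi$ would be bounded, which is impossible. Finally, if $\bv\ne0$, Azuma's inequality shows that $P^n(x,x)$ decays exponentially, that is, $M_s<M_w$.
\end{proof}

\subsection{Extinction}

The following criterion does not require Assumption~\ref{assump}.

\begin{lem}\label{lem:ext}
Let $u>0$ satisfy $Mu\le\lambda u$, with $\lambda>1$, and let $\bar\eta$ be the BRW with laws $\mu^{1/\lambda}$. Let $\delta\in(0,1)$ and $T\ge1$. Suppose that for each $x$ there is $t\le T$ such that
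\begin{equation}\label{eq:loss}
\E^x\langle\bar\eta_t\wedge m,u\rangle\le(1-\delta)u(x).
\end{equation}
If $p\lambda\le1+\delta/T$, then the BRW$_m$ with laws $\mu^p$ dies out locally. It dies out globally if moreover $\inf u>0$.
\end{lem}

\begin{proof}
We may assume that $p\lambda=1+\eps$ with $\eps\ge0$. We obtain $\bar\eta$ from the BRW $\eta$ with laws $\mu^p$ by a further thinning, which retains a given particle of generation $t$ with probability $(1+\eps)^{-t}$. Looking at $\eta_t(y)\wedge m$ of the particles at $y$, we get
\[
\E^x(\eta_t(y)\wedge m)\le(1+\eps)^t\,\E^x(\bar\eta_t(y)\wedge m).
\]
Since $\eta^m_t\le\eta_t\wedge m$,
\[
\E^x\langle\eta^m_T,u\rangle\le(1+\eps)^{T-t}\,\E^x\langle\eta^m_t,u\rangle\le e^\delta(1-\delta)u(x).
\]
As $e^\delta(1-\delta)<1$, subadditivity shows that $\E^x\langle\eta^m_n,u\rangle$ decays exponentially in $n$.
\end{proof}

Note that \eqref{eq:loss} holds whenever $u(y)\pr^x(\bar\eta_t(y)>m)\ge\delta u(x)$ for some $y$.

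\begin{pro}\label{pro:lower}
For all large $m$:
\begin{enumerate}
\item $p_w(m)-p_w\ge e^{-Cm}$, and $p_s(m)-p_s\ge e^{-Cm}$ if $M_s>1$;
\item if $d=1$, then $p_w(m)-p_w\ge cm^{-2}$;
\item if $d=2$, then $p_w(m)-p_w\ge e^{-C\sqrt m}$.
\end{enumerate}
\end{pro}

\begin{proof}
We apply Lemma~\ref{lem:ext} with $(u,\lambda)=(h,M_w)$. For the bound on $p_s(m)$ we take instead $\lambda=M_s$ and any $u>0$ with $Mu\le M_su$. Write $\bar M=M/M_w$.

(1) Let $m<2^j\le2m$. By Lemma~\ref{lem:geom}(1), $\pr^x(\bar\eta_{rj}(x)\ge2^j)\ge c_*^{2^j}$. So we can take $T=rj$ and $\delta=c_*^{2m}$.

(2) The invariant function $s_n(x)=\pr^x(\bar\eta_{rn}\ne0)$ satisfies $s_{n+1}\le\bar M^rs_n-c_*s_n^2$. This follows by applying inclusion--exclusion to two descendants at $x$ at time $r$. Average over the orbits with the left Perron probability vector of $\bar M$. By Jensen's inequality the averages satisfy $\bar s_{n+1}\le\bar s_n-c_*\bar s_n^2$, whence $s_n\le C/n$.

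Let $T$ be a multiple of $r$. By Lemma~\ref{lem:geom}(5), there is a set $D$ of at most $C\sqrt T$ sites with $P^T(x,D)\ge1/2$. Therefore
\[
\E^x\langle\bar\eta_T\wedge m,h\rangle\le\tfrac12h(x)+Cm|D|/T\le\tfrac34h(x),
\]
if $T$ is a large constant multiple of $m^2$.

(3) Fix $y$ and put $F_k(n,x)=\E^x\binom{\bar\eta_{rn}(y)}k$. Condition on generation $r$. Keep only the sets of $2k$ particles which descend from one ancestor, or which split equally between two fixed ancestors at $x$. This gives
\begin{equation}\label{eq:F}
F_{2k}(n+1,\cdot)\ge\bar M^rF_{2k}(n,\cdot)+c_*F_k(n,\cdot)^2 .
\end{equation}
Let $D_n=\{x:|\pi(x)-\pi(y)-rn\bv'|\le a\sqrt n\}$. For a large constant $a$, Chebyshev's inequality gives
\[
Q^{rn}(y,D_n)\ge\tfrac12,\qquad Q^{r(n-1-s)}(z,D_n)\ge\tfrac12\quad(z\in D_s,\ 1\le s\le n/4).
\]
Moreover $|D_n|\le Cn$ and $\bar M^t(x,z)\ge cQ^t(z,x)$. Put $S_k(n)=\sum_{x\in D_n}F_k(n,x)$. Iterating \eqref{eq:F} and using the Cauchy--Schwarz inequality on $D_s$, we find $c_1\in(0,1]$ such that
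\[
S_1(n)\ge c_1,\qquad S_{2k}(n)\ge c_1\sum_{1\le s\le n/4}\frac{S_k(s)^2}s .
\]

Now fix $k=2^J$. Set $n_0=1$ and $n_i=4\cdot3^{2^{J-i}}n_{i-1}$ for $1\le i\le J$, so that $n_J\le12^k$. The numbers $\beta_i=\inf_{n\ge n_i}S_{2^i}(n)$ satisfy $\beta_0\ge c_1$ and $\beta_i\ge c_12^{J-i}\beta_{i-1}^2$. Hence
\[
2^{-J}\log\beta_J\ge\log c_1+\sum_{i=1}^J2^{-i}\log(c_12^{J-i})\ge\log(c_1^2k/4).
\]
With $t=rn_J$, some $x_1\in D_{n_J}$ therefore satisfies
\[
\E^{x_1}\bar\eta_t(y)^k\ge k!\,\beta_J/|D_{n_J}|\ge(c_2k^2)^k .
\]
On the other hand, \eqref{eq:free} and Lemma~\ref{lem:geom}(2) give
\[
\E^{x_1}\bar\eta_t(y)^{2k}\le(Ck\log t)^{2k}\le(Ck^2)^{2k}.
\]
By the Paley--Zygmund inequality, $\pr^{x_1}(\bar\eta_t(y)\ge c_2k^2/2)\ge e^{-Ck}$.

Choose the smallest $k=2^J$ with $c_2k^2/2>m$. From any site, the orbit of $x_1$ is reached in a bounded number of steps with probability at least $c$. So Lemma~\ref{lem:ext} applies with $T\le e^{C\sqrt m}$ and $\delta\ge e^{-C\sqrt m}$.
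\end{proof}

\subsection{The comparison with an oriented percolation}

Theorem~\ref{th:general} does not apply to the critical matrix when $d\le2$. There we use a block construction, as in \cite{BZ,Z}, but on the diffusive scale and with seeds which are spread out in space.

\begin{pro}\label{pro:block}
Let the BRW be periodic and let $p=(1+\eps)/M_w$. If $\eps$ is small and $m\ge C\phi(1/\eps)$, then the BRW$_m$ with laws $\mu^p$ survives globally. If $\bv=0$, it survives locally.
\end{pro}

\begin{proof}
We choose constants $t_0$, $N\in\N$ and $\Lambda\ge N$, in this order, and then take $\eps$ small. From Step~2 on, constants may depend on $t_0$, but not on $N$ or $\Lambda$. Put
\[
T=\lceil t_0/\eps\rceil,\qquad m_0=\lceil\Lambda\phi(T)\rceil,\qquad
B_j(t,a)=\{x:|\pi(x)-t\bv-j\sqrt Te_1|\le a\sqrt T\}.
\]
A \emph{$(j,k)$-seed} is a configuration $\zeta$ supported in $B_j(kT,1)$, with $|\zeta|=NT$ and $\|\zeta\|\le m_0$. Seeds exist when $T$ is large.

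Start the BRW $\eta$ from such a seed at time $kT$. Let $\xi\le\eta$ be the process built from the same variables $f_{i,t,x}$, in which particles outside $B_j(t,3)$ at time $t$ are removed. In Steps 1--3 we count time from $kT$. Let $B'$ be either of the sets $B_{j\pm1}((k+1)T,1)$.

\begin{step}
\emph{Enough particles reach $B'$.}
By Lemma~\ref{lem:geom}(5), the $P$-chain started in the support of $\zeta$ stays in the moving sets $B_j(\cdot,3)$ and ends in $B'$ with probability at least $c$, for all large $T$. Here $c$ does not depend on $t_0$. So $\E\xi_T(B')\ge c\,2^{t_0}NT$, and we fix $t_0$ so that this is at least $3NT$.

For $t\le T$, the row and column sums of $(pM)^t$ are now at most $C$, and its entries are at most $C(t+1)^{-(d\wedge3)/2}$. By \eqref{eq:free} with $q=1$, the progeny at time $T$ of each initial particle has second moment at most $CT$. Chebyshev's inequality gives
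\[
\pr(\xi_T(B')<2NT)\le C/N.
\]
\end{step}

\begin{step}
\emph{No site is overcrowded.} We claim that, for some constant $C_1\ge1$ and all large $T$,
\begin{equation}\label{eq:max}
\pr\Big(\max_{t\le T}\|\eta_t\|>C_1m_0\Big)\le CN/\Lambda .
\end{equation}
If $d\ge2$, apply \eqref{eq:free} with $q=\lceil3\log T\rceil$. This gives $\E\eta_t(y)^{q+1}\le(Cm_0)^q\,\E\eta_t(y)$. So, for large $C_1$, we have $\pr(\eta_t(y)>C_1m_0)\le T^{-3}\E\eta_t(y)$. The sum over $y$ and $t$ is at most $CN/T$, which proves \eqref{eq:max}.

If $d=1$, this union bound would cost a logarithm, and we use chaining instead. Put $\theta_t(y)=\eta_t(y)/((1+\eps)^tg(y))$. Then $\E[\theta_{t+1}\mid\cF_t]=Q\theta_t$ and $\|\theta_0\|\le m_0$. The entries of $Q^n$ are at most $C(n+1)^{-1/2}$ and its column sums are at most $C$. For $l\in\{1,2,4,\dots\}$ let
\[
U_l=\max\{\|Q^{2l-2}\theta_t\|:\ t\in l\N,\ t\le T\}.
\]
We define thresholds $z_l\ge m_0$ by downward recursion. For $l>T$ set $z_l=m_0$, so that $U_l\le z_l$. For $l\le T$ write $\varrho=T/l$ and $q=\lceil\varrho^{1/4}\rceil$, and set
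\[
z_l=(z_{2l}+C_2q\sqrt l)(1+\varrho^{-1/8}),
\]
with $C_2$ chosen below. Since $q\sqrt l\le2m_0\varrho^{-1/4}$ and $\varrho\ge1$ runs through a geometric sequence, $z_1\le Cm_0$.

Fix $l\le T$ and $t\in l\N$ with $t\le T$. Let $s$ be the largest multiple of $2l$ not exceeding $(t-3l)\vee0$, so that $t-s\le5l$. Either $s=0$ or $l-1+t-s\ge4l-2$. As $Q$ contracts $\|\cdot\|$, the event $\{U_{2l}\le z_{2l}\}$ is contained in
\[
E=\{\|Q^{l-1+t-s}\theta_s\|\le z_{2l}\}\in\cF_s .
\]
The variable $Y_x=Q^{l-1}\theta_t(x)$ has the form $\langle\eta_t,u\rangle$, with $\|(pM)^iu\|\le C(i+1)^{-1/2}$ for $i\le t$. Its conditional mean given $\cF_s$ is at most $z_{2l}$ on $E$. Applying \eqref{eq:free} from time $s$, we get, for a suitable constant $C_2$,
\[
\E[Y_x^{q+1};E]\le(z_{2l}+C_2q\sqrt l)^q\,\E Y_x .
\]
By Jensen's inequality, $\|Q^{2l-2}\theta_t\|^{q+1}\le Cl^{-1/2}\sum_xY_x^{q+1}$. Also $\sum_x\E Y_x\le CNT$. Markov's inequality, summed over at most $2\varrho$ values of $t$, gives
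\[
\pr(U_l>z_l,\ U_{2l}\le z_{2l})\le C\varrho\,\frac{NT}{z_l\sqrt l}\,(1+\varrho^{-1/8})^{-q}\le\frac{CN}\Lambda\,\varrho^{3/2}\,2^{-\varrho^{1/8}}.
\]
Summing over $l$, we obtain $\pr(U_1>z_1)\le CN/\Lambda$. Since $\|\eta_t\|\le CU_1$ for $t\le T$, this proves \eqref{eq:max}.
\end{step}

\begin{step}
\emph{New seeds are created.}
By \eqref{eq:free} with $q=1$, we have $\E\eta_T(y)^2\le CN\phi(T)\,\E\eta_T(y)$. Hence
\[
\E\sum_y(\xi_T(y)-m_0)^+\le\frac1{m_0}\sum_y\E\eta_T(y)^2\le\frac{CN^2T}\Lambda .
\]
So the sum on the left exceeds $NT$ with probability at most $CN/\Lambda$.

Call $\zeta$ \emph{successful} if $\|\xi_t\|\le C_1m_0$ for all $t\le T$ and $\xi_T$ dominates both a $(j-1,k+1)$-seed and a $(j+1,k+1)$-seed. We have shown that this has probability at least $1-\delta$, where $\delta=C/N+CN/\Lambda$.
\end{step}

\begin{step}
\emph{The percolation.}
Let $m\ge C_1m_0$. If $\eta^m_{kT}\ge\zeta$ and $\zeta$ is successful, then by induction on time $\eta^m$ dominates $\xi$ throughout the block.

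Start $\eta^m$ from a $(0,0)$-seed. Declare $(j,k)$ open if $\eta^m_{kT}$ dominates no $(j,k)$-seed, or if the first such seed, in a fixed enumeration, is successful. Success depends only on the variables $f_{i,t,x}$ with $kT\le t<(k+1)T$ and $x\in B_j(t,3)$. So, given $\cF_{kT}$, the sites of row $k$ are $6$-dependent, and each is open with probability at least $1-\delta$.

By \cite{LSS}, applied row by row, the open sites dominate an independent site percolation whose density tends to $1$ as $\delta\to0$. Choose $N$, and then $\Lambda$, so that $\delta$ is small. With positive probability, open oriented paths with steps $(\pm1,1)$ then join $(0,0)$ to infinitely many sites $(0,k)$ \cite{Du}. Each site so reached carries a seed. This gives global survival. If $\bv=0$, the finite set $B_0(0,1)$ is occupied infinitely often, which gives local survival.
\end{step}

Since $C_1m_0\le C\phi(1/\eps)$ once $N$ and $\Lambda$ are fixed, the proof is complete.
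\end{proof}

\subsection{Proof of the main result, and examples}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(2) The lower bounds are in Proposition~\ref{pro:lower}. For $d\le2$, the upper bounds follow from Lemma~\ref{lem:geom}(4) and Proposition~\ref{pro:block}. For $d\ge3$, apply Theorem~\ref{th:general}(1) to the laws $\mu^{(1+\eps)/M_w}$, with $A=M/M_w$ and $v=h/\|h\|$. Here $K<\infty$ by Lemma~\ref{lem:geom}(2), and $K$ does not depend on $\eps$.

(3) In the periodic case with $M_s=M_w$, we have $\bv=0$, so Proposition~\ref{pro:block} gives the upper bounds. The lower bounds follow from $p_s(m)\ge p_w(m)$.

If $M$ is reversible and $d\le2$, then
\[
m^{(2n)}_{xx}\ge c\sum_y(m^{(n)}_{xy})^2\ge c\,n^{-d}M_w^{2n}.
\]
So $M_s=M_w$ and we are in the previous case. If $M$ is reversible and $d\ge3$, use Lemma~\ref{lem:geom}(3), Theorem~\ref{th:general}(2) and Proposition~\ref{pro:lower}(1).

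(1) It remains to prove the upper bound when the BRW is not balanced. Then $\Gamma$ is not unimodular. Its modular function is a nontrivial homomorphism into the positive reals which is trivial on stabilizers. Since $\Gamma$ is generated by a stabilizer and finitely many elements, the image is finitely generated. Hence there is a surjective homomorphism $\tau:\Gamma\to\Z$ which vanishes on stabilizers.

Counting the particles in each orbit of $\ker\tau$ gives a BRW on the set of these orbits. It satisfies Assumption~\ref{assump}, has the same $M_w$, and is periodic with $d=1$. Since $\sum_x(m\wedge n_x)\ge m\wedge\sum_xn_x$, the projection of the BRW$_m$ dominates the truncation of the projected BRW (as in \cite[Remark 6.6]{Z}). Now apply (2) to the projected BRW.
\end{proof}

The first two examples show that the extra hypotheses in parts (2) and (3) cannot be dropped.

\begin{exmp}
Fix an end of the homogeneous tree of degree $3$. Each particle has two children. Each child independently moves towards the end with probability $3/4$, and to each other neighbor with probability $1/8$. Here $d=\infty$, $M_w=2$ and $M_w^*=13/4$.

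The distance of the $P$-chain from the ray joining its starting point to the end is tight, and its height fluctuates on the scale $\sqrt T$. So some set of $O(\sqrt T)$ sites contains $X_T$ with probability at least $1/2$. This is the only use of $d=1$ in the proof of Proposition~\ref{pro:lower}(2). Together with Theorem~\ref{th:main}(1), it gives $p_w(m)-p_w\asymp m^{-2}$.
\end{exmp}

\begin{exmp}
On $\Z$, let a particle at $x$ have four children at $x+1$ and one at $x-1$. Then $M_s=4<5=M_w$, and $u(x)=2^{-x}$ satisfies $Mu=4u$. Let $a=\lceil\log_2m\rceil+3$ and let $\{S_n\}$ be the simple random walk. If $T$ is a large multiple of $a^2$, then
\[
\E^0\langle\bar\eta_T\wedge m,u\rangle\le\pr(S_T\le a)+m2^{-a}\le\tfrac23+\tfrac18 .
\]
By Lemma~\ref{lem:ext}, $p_s(m)-p_s\ge c/(\log m)^2$. This is an instance of the known slowdown of fronts with a cutoff, predicted by Brunet and Derrida \cite{BD} (see also \cite{BG}).
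\end{exmp}

The last example shows that the exponent $1/q$ in Theorem~\ref{th:general} is optimal.

\begin{exmp}
On $\Z^3$, let children take independent simple random walk steps. Let the number of children have mean larger than $1$ and tail of order $n^{-q-1-\gamma}$, with $\gamma>0$. Then \eqref{eq:mom} holds, and Theorem~\ref{th:general} gives $p_w(m)-p_w\le Cm^{-q}$. Lemma~\ref{lem:ext}, with $u=1$ and $t=T=1$, gives $p_w(m)-p_w\ge c\,m^{-q-\gamma}$.
\end{exmp}

\section{Final remarks}\label{sec:open}

Theorem~\ref{th:main} determines the critical truncation level up to constant factors. We have not shown that $m_c(\eps)/\phi(1/\eps)$ converges.

Two classes of quasi-transitive BRWs are not fully classified. When $M_w^*>M_w$, we have the two bounds in Theorem~\ref{th:main}(1), and the exponential upper bound whenever $\sum_n\sup_{x,y}P^n(x,y)<\infty$. We do not know whether only the three rates of Theorem~\ref{th:main}(2) can occur. For the local survival of a general nonreversible BRW, convergence follows from \cite[Theorem 6.5]{Z} and Proposition~\ref{pro:lower}(1) bounds its speed from below, but we have no general upper bound.

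Finally, it is natural to ask whether $m\ge C\eps^{-1/2}$ is enough for global survival on every infinite connected graph of bounded degree, with simple random walk steps and bounded offspring numbers of mean $1+\eps$.

\end{document}
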